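# A short proof of Morita duality for the relative monoidal center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laugwitz's theorem says that, for a finite multitensor category $\mathcal C$ augmented over a braided finite multitensor category $\mathcal B$, the relative center $\mathcal Z_{\mathcal B}(\mathcal C)$ is Morita equivalent to $\mathcal C\boxtimes_{\mathcal B}\mathcal C^{\mathrm{op}}$. We deduce it from Beck's monadicity theorem and two isomorphisms of functors, without using any Morita theory of tensor categories. The proof works over every field and for all finitely cocomplete module categories.

## 1. The theorem

### Conventions

Fix a field $k$. Let $\mathbf{Rex}$ be the 2-category of essentially small $k$-linear categories with finite colimits and right exact linear functors. Unless stated otherwise, categories lie in $\mathbf{Rex}$, and functors, tensor products and actions are linear and right exact in each variable. A category is *finite* if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. A *finite multitensor category* is a finite rigid monoidal category. We write $xy$ for $x\otimes y$ and suppress associativity constraints. The superscript $\mathrm{op}$ reverses the tensor product.

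For a monoidal category $\mathcal A$, let $\mathcal A\text{-Mod}$ be the 2-category of left $\mathcal A$-module categories in $\mathbf{Rex}$. We give $\operatorname{End}_{\mathcal A}(\mathcal M)$ the product $\phi\otimes\psi=\psi\circ\phi$, so that it acts on the left on $\operatorname{Hom}_{\mathcal A}(\mathcal M,\mathcal V)$ by precomposition. Evaluation at the unit gives an equivalence $\operatorname{Hom}_{\mathcal A}(\mathcal A,\mathcal V)\simeq\mathcal V$ and a monoidal equivalence $\operatorname{End}_{\mathcal A}(\mathcal A)\simeq\mathcal A$.

### Statement

Let $\mathcal B$ and $\mathcal C$ be finite multitensor categories, and let $c$ be a braiding on $\mathcal B$. A *$\mathcal B$-augmentation* of $\mathcal C$ [L, Definition 3.12] consists of monoidal functors $T:\mathcal B\to\mathcal C$ and $F:\mathcal C\to\mathcal B$, a monoidal isomorphism $FT\cong\mathrm{id}$, and natural isomorphisms $\sigma_{x,b}:xb\to bx$ satisfying
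$$
\sigma_{xy,b}=(\sigma_{x,b}\,y)(x\,\sigma_{y,b}),\qquad
\sigma_{x,ab}=(a\,\sigma_{x,b})(\sigma_{x,a}\,b),\qquad
F\sigma_{x,b}=c_{Fx,b}. \tag{1}
$$
Here $x,y\in\mathcal C$ and $a,b\in\mathcal B$, and inside $\mathcal C$ we write $b$ for $Tb$. The functor $F$ is exact, because it is right exact and commutes with duals.

The *relative center* $\mathcal Z=\mathcal Z_{\mathcal B}(\mathcal C)$ is the monoidal category of $\mathcal C$-bimodule endofunctors $\phi$ of $\mathcal C$ whose structure isomorphisms identify $\phi(\sigma_{m,b})$ with $\sigma_{\phi(m),b}$.

A functor $G:\mathcal C\times\mathcal C\to\mathcal V$ is *balanced* if it is equipped with natural isomorphisms $G(xb,y)\cong G(x,by)$ that are multiplicative and unital in $b$. The *relative tensor product* $\mathcal E=\mathcal C\boxtimes_{\mathcal B}\mathcal C^{\mathrm{op}}$ is the target of the universal balanced functor $(x,y)\mapsto x\boxtimes y$. Its product and its action on $\mathcal C$ are given by
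$$
(x\boxtimes y)(x'\boxtimes y')=xx'\boxtimes y'y,\qquad (x\boxtimes y)\triangleright m=xmy. \tag{2}
$$
In Section 4 we construct these structures and check that $\mathcal Z=\operatorname{End}_{\mathcal E}(\mathcal C)$.

**Theorem.** *Suppose that $F$ is faithful.*

**(a)** *The 2-functor $\Phi=\operatorname{Hom}_{\mathcal E}(\mathcal C,-):\mathcal E\text{-Mod}\to\mathcal Z\text{-Mod}$ is a biequivalence.*

**(b)** *The categories $\mathcal E$ and $\mathcal Z$ are finite multitensor categories, and $\mathcal C$ is a faithful exact $\mathcal E$-module category. Hence $\mathcal E$ and $\mathcal Z$ are categorically Morita equivalent in the sense of [EGNO, §7.12]. Moreover, $\Phi$ restricts to biequivalences on finite module categories and on exact module categories.*

Part (a) is Laugwitz's theorem [L, Corollary 3.46]. Faithfulness of $F$ is part of the definition of a tensor functor in [EGNO], and it is automatic when the unit of $\mathcal C$ is simple. It is not listed in [L], but assuming it loses nothing: Section 7 shows that (a) is false whenever $F$ is not faithful.

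### Previous results

For $\mathcal B=\mathrm{vec}$, the Morita equivalence is due to Ostrik [O] and Etingof–Ostrik [EO].

The only proof of the relative statement known to me is Laugwitz's. He constructs $\mathcal E$ by pseudo-colimits, identifies its modules with a 2-category of balanced bimodules, and obtains finiteness from [DSS]. He then applies the Morita theorem for exact module categories [EGNO, Theorem 7.12.16], which rests on the double centralizer theorem of [EO].

That route needs $\mathcal E$ to be rigid and $\mathcal C$ to be exact over it. Rigidity is not automatic for tensor products over a braided category (see [BJSS]). In the arXiv version of [L] it is derived from an unproved essential surjectivity assertion, and exactness is not discussed.

More general Morita criteria are also known. Ben-Zvi, Gunningham and Orem [BGO] prove one for dg categories by descent along a bar construction. Décoppet and Stroiński [DS] develop Morita theory for finite monoidal categories over a perfect field in which only the projective objects need have duals.

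### What is new

The contribution is the proof. We realize $\mathcal E$ as the category of modules in $\mathcal C$ over an algebra, with forgetful functor $U$. Let $\mu:\mathcal E\to\mathcal C$ be multiplication and let $R$ be its right adjoint. Then, for a certain object $h\in\mathcal C$,
$$F\mu\cong FU\qquad\text{and}\qquad UR\cong(-)\otimes h^*.$$
These isomorphisms show that each of $\mathcal E$ and $\mathcal C$ is monadic over the other. One formal argument, applied twice, turns this into the biequivalence.

The proof of (a) uses no double centralizer theorem, exact module categories, pseudo-colimits, bar constructions or tensor products over $\mathcal E$ or $\mathcal Z$. It does not need $\mathcal E$ or $\mathcal Z$ to be rigid. Rigidity and exactness are proved afterwards, for (b). No result of [L] is used.

Several formal ingredients are known, and I include their short proofs. Lemma 1 is a form of the fact that Kleisli objects are absolute in bicategories with local coequalizers; see [CKW] and [GJ, §5.2]. The use of two-sided adjunctions for Morita equivalence goes back to Müger [Mü], and the use of descent appears in [BGO]. Describing a relative tensor product by modules over an algebra follows [DSS] and [KZ].

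## 2. Three standard facts

**(S1)** *Beck's theorem* [ML, §VI.7]. A conservative functor in $\mathbf{Rex}$ that has a left adjoint is monadic. That is, it identifies its source, up to equivalence, with the category of modules over the associated monad.

**(S2)** A right exact (respectively, left exact) functor between finite categories has an ordinary right (respectively, left) adjoint. The modules over a right exact monad on a finite category form a finite category, and the forgetful functor is exact and faithful. Both statements follow from the Eilenberg–Watts description of right exact functors by bimodules. We also use that exact faithful functors between abelian categories are conservative and reflect exactness.

**(S3)** Suppose that every object of $\mathcal A$ is the cokernel of a morphism between objects having both duals. If an $\mathcal A$-module functor has a left or right adjoint in $\mathbf{Rex}$, then the adjunction lifts to $\mathcal A\text{-Mod}$.

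To recall the reason for (S3), a right adjoint $R$ has canonical coherent maps $a\triangleright Rm\to R(a\triangleright m)$, compatible with the unit and counit [K]. If $a$ has duals, the inverse is
$$R(a\triangleright m)\to aa^*\triangleright R(a\triangleright m)\to a\triangleright R(a^*a\triangleright m)\to a\triangleright Rm.$$
Both sides are right exact in $a$, so the map is invertible for every $a$. Left adjoints are treated in the same way, with the arrows reversed. Compare [BJS, Lemma 4.2].

## 3. Morita equivalence from two covers

Let $\mathbf K$ be $\mathbf{Rex}$ or $\mathcal A\text{-Mod}$. Its Hom-categories have finite colimits, computed pointwise, and composition preserves them in each variable.

Call a 1-morphism $f:\mathcal M\to\mathcal N$ a **cover** if it has a right adjoint $r$ in $\mathbf K$ whose counit $\varepsilon$ makes
$$
frfr\;\rightrightarrows\; fr\xrightarrow{\ \varepsilon\ }\mathrm{id}_{\mathcal N} \tag{3}
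$$
a coequalizer. The parallel arrows are $\varepsilon fr$ and $fr\varepsilon$.

**Lemma 1.**

1. *If $f$ has a conservative right adjoint in $\mathbf K$, then $f$ is a cover.*
2. *If $f$ is a cover, then $g\mapsto(gf,\,g\varepsilon f)$ is an equivalence from $\mathbf K(\mathcal N,\mathcal V)$ to the category of $u\in\mathbf K(\mathcal M,\mathcal V)$ equipped with an associative unital action $urf\to u$.*
3. *Let $\Phi:\mathbf K\to\mathbf K'$ be a 2-functor between such 2-categories whose functors $\Phi_{\mathcal M,\mathcal V}$ on Hom-categories are right exact. Then $\Phi$ preserves covers. If there is a cover $\mathcal M\to\mathcal N$ and $\Phi_{\mathcal M,\mathcal V}$ is an equivalence, then so is $\Phi_{\mathcal N,\mathcal V}$.*

*Proof.* 1. Applying $r$ to (3) gives a split coequalizer, split by the unit of the adjunction. As $r$ preserves coequalizers and is conservative, (3) is a coequalizer.

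2. Precomposition with $f$ is right exact, and precomposition with $r$ is its left adjoint. It is also conservative. Indeed, if $\alpha:g\to g'$ is such that $\alpha f$ is invertible, then so are $\alpha fr$ and $\alpha frfr$. By (3), so is $\alpha$. Now apply (S1).

3. The 2-functor $\Phi$ preserves adjunctions and the coequalizer (3), so it preserves covers. The equivalence $\Phi_{\mathcal M,\mathcal V}$ intertwines the monads $(-)\circ rf$ and $(-)\circ\Phi r\,\Phi f$. It therefore induces an equivalence between their categories of modules. By part 2, applied to $f$ and $\Phi f$, the induced functor is $\Phi_{\mathcal N,\mathcal V}$. ∎

**Proposition 2.** *Let $\mathcal M$ be an $\mathcal A$-module category admitting covers $\mathcal M\to\mathcal A$ and $\mathcal A\to\mathcal M$ in $\mathcal A\text{-Mod}$. Put $\mathcal A'=\operatorname{End}_{\mathcal A}(\mathcal M)$. Then*
$$\Phi=\operatorname{Hom}_{\mathcal A}(\mathcal M,-):\mathcal A\text{-Mod}\to\mathcal A'\text{-Mod}$$
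*is a biequivalence.*

*Proof.* The 2-functor $\Phi$ is right exact on Hom-categories, because colimits are computed pointwise. Note that $\Phi\mathcal M=\mathcal A'$, and put $\mathcal M'=\Phi\mathcal A$.

*Step 1, using only the cover $\mathcal M\to\mathcal A$.* The functor
$$\Phi_{\mathcal M,\mathcal V}:\Phi\mathcal V\to\operatorname{Hom}_{\mathcal A'}(\mathcal A',\Phi\mathcal V)$$
is an equivalence, with inverse given by evaluation at the unit. By Lemma 1(3),
$$
\mathcal V\simeq\operatorname{Hom}_{\mathcal A}(\mathcal A,\mathcal V)\xrightarrow{\ \Phi\ }\operatorname{Hom}_{\mathcal A'}(\mathcal M',\Phi\mathcal V) \tag{4}
$$
is an equivalence for every $\mathcal V$. For $\mathcal V=\mathcal A$ it is a monoidal equivalence $\mathcal A\simeq\operatorname{End}_{\mathcal A'}(\mathcal M')$. We may therefore regard $\Phi'=\operatorname{Hom}_{\mathcal A'}(\mathcal M',-)$ as taking values in $\mathcal A\text{-Mod}$. Since $\Phi$ preserves composition, (4) is $\mathcal A$-linear and natural in $\mathcal V$. Thus $\Phi'\Phi\simeq\mathrm{id}$.

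*Step 2.* The 2-functor $\Phi$ sends the cover $\mathcal A\to\mathcal M$ to a cover $\mathcal M'\to\mathcal A'$. So Step 1 applies to $(\mathcal A',\mathcal M')$, and gives a 2-functor $\Phi''$ with $\Phi''\Phi'\simeq\mathrm{id}$. Then $\Phi''\simeq\Phi''\Phi'\Phi\simeq\Phi$, and hence $\Phi\Phi'\simeq\mathrm{id}$. ∎

## 4. The category $\mathcal E$

In Sections 4–6 we assume that $F$ is faithful. By the last identity in (1), this gives
$$
\sigma_{b,a}=T(c_{b,a})\qquad(a,b\in\mathcal B). \tag{5}
$$

### The underlying category

The functor $F:\mathcal C\to\mathcal B$ is an exact faithful functor of left $\mathcal B$-module categories. By (S2) and (S3) it has a left adjoint in $\mathcal B\text{-Mod}$. This adjoint has the form $b\mapsto bh$ for some $h\in\mathcal C$, and it is a cover by Lemma 1(1). Write $\varepsilon_y:(TFy)h\to y$ for the counit. Then $H=Fh$ is an algebra in $\mathcal B$ with multiplication $F\varepsilon_h$, and $F\varepsilon_y$ makes each $Fy$ a right $H$-module.

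Define $\mathcal E$ to be the category of right modules in $\mathcal C$ over the algebra $TH$. By (S2) it is finite, and the forgetful functor $U:\mathcal E\to\mathcal C$ is exact and faithful. Put
$$x\boxtimes y=x\otimes TFy,$$
with $TH$ acting on the second factor. The identification $TF(by)\cong b\,TFy$ gives a balancing $\beta_b:xb\boxtimes y\to x\boxtimes by$. Note that $x\boxtimes h=xH$ is the free module on $x$.

**Lemma 3.** *For every $\mathcal V\in\mathbf{Rex}$, restriction along $\boxtimes$ is an equivalence from $\mathbf{Rex}(\mathcal E,\mathcal V)$ to the category of balanced functors $\mathcal C\times\mathcal C\to\mathcal V$.*

*Proof.* Let $\mathcal P$ be the category of functors $u:\mathcal C\to\mathcal V$ equipped with a natural, associative and unital action $u(xH)\to u(x)$. The free module functor $\mathcal C\to\mathcal E$ is a cover in $\mathbf{Rex}$. By Lemma 1(2), $g\mapsto g(-H)$ is an equivalence $\mathbf{Rex}(\mathcal E,\mathcal V)\simeq\mathcal P$.

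Let $\mathcal B$ act on $\mathbf{Rex}(\mathcal C,\mathcal V)$ by $(b\triangleright u)(x)=u(xb)$. A balanced functor $G$ is the same as a $\mathcal B$-module functor $\mathcal C\to\mathbf{Rex}(\mathcal C,\mathcal V)$, $y\mapsto G(-,y)$. By Lemma 1(2) for the cover $\mathcal B\to\mathcal C$, the assignment $G\mapsto G(-,h)$ is an equivalence from balanced functors to $\mathcal P$. The action is
$$G(xH,h)\cong G(x,Hh)\xrightarrow{G(x,\varepsilon_h)}G(x,h).$$

Since $x\boxtimes\varepsilon_h$ is the multiplication $xHH\to xH$, restriction along $\boxtimes$ commutes with these two equivalences. ∎

### The product and the action

Apply Lemma 3 one variable at a time. A functor of several $\mathcal E$-variables is then specified by its values on the objects $x_i\boxtimes y_i$, together with mutually commuting balancings for the pairs $(x_i,y_i)$. A natural transformation given on these objects extends, uniquely, exactly when it respects the balancings.

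We balance the formulas (2) by a single rule: *slide $b$ to the right, using $\sigma^{-1}$ to pass an object of $\mathcal C$ and $\beta$ to pass $\boxtimes$.* For the action this gives $xbmy\to xmby$. For the second factor of the product it gives $\beta_b$. For the first factor it gives
$$xbx'\boxtimes y'y\to xx'b\boxtimes y'y\to xx'\boxtimes by'y\to xx'\boxtimes y'by.$$
These are the balancings used in [L, §3.4]. They are multiplicative in $b$ by the second identity in (1).

To see that the two balancings of the product commute, compare the two routes from $xax'b\boxtimes y'y$ to $xx'\boxtimes by'ay$. By naturality we may cancel the steps in which $a$ passes $x'$ and $y'$. Omitting identity morphisms on $xx'$ and $y'y$, the equation that remains is
$$
\beta_{ba}\circ(\sigma_{b,a}^{-1}\boxtimes\mathrm{id})=(\mathrm{id}\boxtimes\sigma_{b,a}^{-1})\circ\beta_{ab}. \tag{6}
$$
It holds by (5) and the naturality of $\beta$ in $\mathcal B$.

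Both bracketings of a triple product give $xx'x''\boxtimes y''y'y$. They have the same balancings, since by the first identity in (1) sliding past a product is the same as sliding past its factors in turn. So the identity extends to an associator on $\mathcal E$. The same reasoning gives the unit constraints for $1\boxtimes1$ and the constraints for the action. The coherence axioms hold because all the constraints are identities on the objects $x\boxtimes y$.

The functor $\boxtimes:\mathcal C\times\mathcal C^{\mathrm{op}}\to\mathcal E$ is monoidal, so every $x\boxtimes y$ has both duals. Every object of $\mathcal E$ is the cokernel of a morphism between free modules $x\boxtimes h$. Hence **(S3) applies to $\mathcal E$**.

Finally, by Lemma 3, an $\mathcal E$-module structure on a functor $\phi:\mathcal C\to\mathcal C$ is a coherent natural family $\phi(xmy)\cong x\phi(m)y$ that respects the balancing. Coherence says that $\phi$ is a bimodule functor. Respecting the balancing says that $\phi(\sigma_{m,b})$ corresponds to $\sigma_{\phi(m),b}$. Likewise, $\mathcal E$-module transformations are the bimodule transformations. Thus
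$$\operatorname{End}_{\mathcal E}(\mathcal C)=\mathcal Z.$$

## 5. Proof of part (a)

Consider the $\mathcal E$-module functor
$$\mu:\mathcal E\to\mathcal C,\qquad \mu(e)=e\triangleright1,\qquad\text{so that}\quad\mu(x\boxtimes y)=xy.$$
Both $F\mu$ and $FU$ restrict to the balanced functor $(x,y)\mapsto Fx\otimes Fy$. By Lemma 3,
$$F\mu\cong FU.$$
Since $F$ and $U$ are exact and faithful, so is $\mu$. By (S2), it has ordinary adjoints $L\dashv\mu\dashv R$.

On free modules we have $\mu(xH)=\mu(x\boxtimes h)=xh$. Taking right adjoints gives
$$UR\cong(-)\otimes h^*.$$
The right side is exact, so $R$ is exact. Also $R$ is faithful, because its left adjoint is essentially surjective: $\mu(x\boxtimes1)=x$.

Thus $L$ and $R$ are right exact, and by (S3) both adjunctions lift to $\mathcal E\text{-Mod}$. Their right adjoints $\mu$ and $R$ are conservative. By Lemma 1(1), $L:\mathcal C\to\mathcal E$ and $\mu:\mathcal E\to\mathcal C$ are covers. Proposition 2 now gives (a). ∎

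## 6. Proof of part (b)

**Finiteness.** By Lemma 1(2) for $\mu$ and $L$, each of $\mathcal V$ and $\Phi\mathcal V$ is the category of modules over a right exact monad on the other. By (S2), $\mathcal V$ is finite if and only if $\Phi\mathcal V$ is. In particular, $\mathcal Z=\Phi\mathcal C$ is finite.

**Rigidity of $\mathcal Z$.** The functor underlying $\phi\in\mathcal Z$ is $(-)\otimes\phi(1)$, which has exact adjoints on both sides. By (S3), these are duals of $\phi$ in $\mathcal Z$.

**Rigidity of $\mathcal E$.** The braiding gives isomorphisms
$$\mathrm{id}\otimes c_{F(x'y'),Fy}:F(xx'y'y)\to F(xy)\otimes F(x'y').$$
They respect the balancing in $(x',y')$ trivially, and the balancing in $(x,y)$ by the hexagon identity and $F\sigma=c$. Hence $F\mu(ee')\cong F\mu(e)\otimes F\mu(e')$, naturally in $e$ and $e'$. Since $F\mu$ is exact and faithful, the product of $\mathcal E$ is exact in each variable.

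The rest is a standard argument. Write $e=\operatorname{coker}(p\to q)$, where $p$ and $q$ have duals, and put $e^*=\ker(q^*\to p^*)$. By exactness, the bijections $\operatorname{Hom}(sq,t)\cong\operatorname{Hom}(s,tq^*)$ restrict to bijections
$$\operatorname{Hom}(se,t)\cong\operatorname{Hom}(s,te^*).$$
These are natural in $s$ and $t$ and commute with tensoring on the left, so $e^*$ is a dual of $e$. The other dual is obtained symmetrically.

**Exactness and faithfulness of $\mathcal C$.** Recall that a finite module category is *exact* if $p\triangleright v$ is projective for every projective $p$ and every $v$. Each projective object of $\mathcal E$ is a summand of a free module $p\boxtimes h$ with $p$ projective in $\mathcal C$. The object $(p\boxtimes h)\triangleright m=pmh$ is projective, because $\operatorname{Hom}(pmh,-)\cong\operatorname{Hom}(p,-\otimes(mh)^*)$ is exact. So $\mathcal C$ is exact. It is faithful because $e\triangleright1=\mu(e)\ne0$ for $e\neq0$.

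**Exact module categories correspond.** Let $\mathcal V$ be a finite module category over a finite multitensor category $\mathcal A$. Then $\mathcal V$ is exact if and only if every module functor $g:\mathcal W\to\mathcal V$ with $\mathcal W$ finite preserves projectives. For "if", take $g=(-)\triangleright v:\mathcal A\to\mathcal V$. For "only if", choose an epimorphism $p\to1$ with $p$ projective. A projective $w\in\mathcal W$ is a summand of $p\triangleright w$, so $g(w)$ is a summand of the projective object $p\triangleright g(w)$.

Now $g$ preserves projectives exactly when its ordinary right adjoint is exact. By (S3), this means that $g$ has a right adjoint in $\mathcal A\text{-Mod}$. So exactness is determined by the 2-category of finite module categories, and $\Phi$ preserves and reflects it. ∎

## 7. Faithfulness is necessary

**Proposition 4.** *If $F$ is not faithful, then $\Phi$ is not a biequivalence.*

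*Proof.* Here $\mathcal E$ is defined by its universal property. For its product, and hence $\Phi$, to be defined at all, (6) must hold. Applying the functor $x\boxtimes y\mapsto x\otimes TFy$ to (6) gives (5), and therefore $TF\sigma_{x,b}=\sigma_{TFx,b}$.

Since $F$ is exact and not faithful, the full subcategory $\mathcal K=\{v\in\mathcal C:Fv=0\}$ is nonzero. By the identity just obtained, the sliding rule makes $\mathcal K$ an $\mathcal E$-module category under
$$(x\boxtimes y)\triangleright v=(TFx)\,v\,y.$$
Let $\phi:\mathcal C\to\mathcal K$ be a module functor and put $v=\phi(1)$. Acting on $1$ by $m\boxtimes1$ and by $1\boxtimes m$ gives
$$(TFm)\,v\cong\phi(m)\cong vm.$$
Take $m=v^*$. Then $Fm=0$, so $vv^*=0$, which forces $v=0$ and hence $\phi=0$. Thus $\Phi\mathcal K=0$ although $\mathcal K\neq0$. ∎

For example, take $\mathcal B=\mathrm{vec}$ and $\mathcal C=\mathrm{vec}\times\mathrm{vec}$, with $T$ the diagonal and $F$ a projection. Then $\mathcal E$ is a product of four copies of $\mathrm{vec}$, while $\mathcal Z$ is a product of two.
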